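\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rc}{\mathcal{R}c}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fl}{\mathcal{K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\title{Optimal curvature estimates for the homogeneous generalized Ricci flow}
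\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove optimal curvature estimates for the generalized Ricci flow on arbitrary homogeneous spaces, with constants depending only on the dimension. Every finite-time singularity is of Type I, and every immortal solution has bounded curvature. An immortal solution is either of Type III, or subconverges without rescaling to non-flat Bismut--Ricci flat geometries. The main ingredient is a gap theorem: the generalized Ricci curvature of a homogeneous space controls its full curvature and its torsion, except near finitely many scales. These scales are the fluxes of the torsion through orbits of $\SU(2)$, and so they do not change along the flow.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{generalized Ricci flow} couples the Ricci flow of a metric $g$ with the heat flow of a closed $3$-form $H$:
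\begin{equation}\label{eqn_GRF}
\begin{cases}
\tfrac{\partial}{\partial t} g = -2\Ric + \tfrac12 H^2,\\
\tfrac{\partial}{\partial t} H = -\dd\dd^* H,
\end{cases}
\qquad\qquad H^2(X,X) := |\iota_X H|^2 .
\end{equation}
It is the Ricci flow of generalized metrics on the exact Courant algebroid $(M,[H])$, and up to gauge it contains the pluriclosed flow \cite{GRFbook,ST13}. We write
\[
\Rc := \Ric - \tfrac14 H^2 - \tfrac12 \dd^*H, \qquad
\Sc := \operatorname{R} - \tfrac1{12}|H|^2, \qquad
\Phi := \big(|\Rm|^2 + |\nabla H|^2 + |H|^4\big)^{1/2}
\]
for the generalized Ricci curvature, the generalized scalar curvature, and the total size of the curvature and the torsion. Pairs $(g,H)$ with $\Rc=0$ are called \emph{Bismut--Ricci flat}.

A solution is \emph{homogeneous} if it is invariant under a connected Lie group $\G$ acting transitively on $M$. Fusi, Lafuente and Stanfield \cite{FLS24} began the systematic study of such solutions. On Lie groups they proved that $\Sc$ blows up at any finite-time singularity, and they deduced long-time existence on solvmanifolds. The aim of this article is to determine how the curvature behaves along \emph{every} homogeneous solution, with no assumption on the group, the isotropy or the torsion.

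For $H=0$ the answer is due to B\"ohm \cite{Boh15} and B\"ohm--Lafuente--Simon \cite{BLS19}: singularities are of Type I and immortal solutions are of Type III. Their work rests on the gap theorem $|\Rm|\le C(n)|\Ric|$, an effective form of the fact that Ricci flat homogeneous spaces are flat \cite{AK75}. With torsion this fact is false. Compact semisimple Lie groups are Bismut--Ricci flat, and there are many further homogeneous examples \cite{PR23,LW23}. A priori, any of them could be the model of a Type II singularity.

What prevents this is a cohomological invariant. The \emph{flux} of a homomorphism $\rho\colon\SU(2)\to\G$ is
\[
\kappa(\rho) := \frac1{2\pi^2}\left|\int_{\SU(2)} o^*H\right|, \qquad o(a):=\rho(a)\cdot p, \quad p\in M.
\]
The set $\Fl$ of non-zero fluxes is finite, and it depends only on the action and on $[H]$ (Lemma \ref{lem_flux}). We set $\ell:=\min\Fl$, with $\ell:=\infty$ if $\Fl$ is empty. Our first main result is the following.

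\begin{thmintro}\label{thm_A}
There is a constant $C=C(n)$ such that any homogeneous generalized Ricci flow $(M^n,g_t,H_t)_{t\in[0,T)}$, $T\le\infty$, satisfies
\[
\Phi(t) \le C\left(\frac1t+\frac1{T-t}+\frac1\ell\right), \qquad t\in(0,T).
\]
\end{thmintro}

None of the three terms can be omitted (Example \ref{ex_sharp}). If $H$ has integral periods then $\ell\ge 1/2\pi^2$, so the estimate depends on the dimension alone. With Theorem \ref{thm_A} at hand, the homogeneous solutions fall into three classes.

\begin{thmintro}\label{thm_B}
There is a constant $C=C(n)$ such that any homogeneous generalized Ricci flow on $M^n$, defined on its maximal interval $[0,T)$, satisfies exactly one of the following.
\begin{enumerate}[(i)]
\item $T<\infty$. For $t$ close to $T$, each of $(T-t)\,\Sc$, $(T-t)\,|\Rc|$ and $(T-t)\,\Phi$ lies in $[C^{-1},C]$.
\item $T=\infty$ and $\Sc\le0$ at all times. Moreover, $\Phi\le C/t$.
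\item $T=\infty$ and $\Sc$ converges monotonically to some $\Sc_\infty\in(0,\infty)$. Moreover, $|\Rc|\to0$, $\Phi\le C\Sc_\infty$ for large $t$, and $\kappa\,\Sc_\infty\in[C^{-1},C]$ for some $\kappa\in\Fl$. Along any sequence $t_j\to\infty$, the solution subconverges to a locally homogeneous Bismut--Ricci flat pair. The limit is locally the product of a flat space and a non-flat space on which a compact semisimple subalgebra of $\operatorname{Lie}(\G)$ acts transitively.
\end{enumerate}
\end{thmintro}

Convergence in (iii) is smooth convergence in normal coordinates on a ball of fixed radius, so collapsing is allowed.

Earlier work on the asymptotics is mostly concerned with case (ii). Convergence to expanding solitons was proved in \cite{FLS24} for nilmanifolds with harmonic torsion, and subconvergence in \cite{FLS26} for Lie groups with positive semi-definite Killing form. Type III solutions on general homogeneous spaces and their self-similar limits are studied in \cite{Rel26}. We add nothing to those results, and we do not use them. Our contribution lies in cases (i) and (iii), and in the fact that there is no further case. Stability results near particular Bismut--Ricci flat pairs, which give examples of (iii), can be found in \cite{PR23,Gut24,FLS26}. Theorem \ref{thm_B} does not say that the limit in (iii) is unique, and it does not identify the blow-up limits in (i).

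We now describe the method. Both theorems follow from a statement about a single homogeneous pair.

\begin{thmintro}\label{thm_C}
There is a constant $C=C(n)$ such that any homogeneous pair $(M^n,g,H)$ with $\dd H=0$ satisfies at least one of the following.
\begin{enumerate}[(a)]
\item $\Phi\le C\,|\Rc|$.
\item $\Phi\le C\,\Sc$, and $C^{-1}\le\kappa\,\Phi\le C$ for some $\kappa\in\Fl$.
\end{enumerate}
\end{thmintro}

For $H=0$ this is the gap theorem of \cite{BLS19}, and as in that paper we argue by compactness. The limit is now a non-flat Bismut--Ricci flat space, which is no contradiction in itself. We show that any such space has a non-zero flux, even when it is only locally homogeneous. It remains to carry this flux back to the sequence. The difficulty is that a limit of transitive algebras of Killing fields need not be transitive, a form of the algebraic collapse studied in \cite{BL18}. We prove that the limit algebra nevertheless contains the derived algebra of a transitive one. It therefore contains the copy of $\f{su}(2)$ carrying the flux, and this copy persists along the sequence.

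The paper is organized as follows. Section \ref{sec_prelim} treats fluxes and evolution inequalities. Section \ref{sec_BRF} is about locally homogeneous Bismut--Ricci flat pairs, and Section \ref{sec_limits} about limits of transitive actions. Theorem \ref{thm_C} is proved in Section \ref{sec_gap}. Theorems \ref{thm_A} and \ref{thm_B} are proved in Section \ref{sec_flow}, which also covers ancient solutions. Section \ref{sec_ex} contains examples and the application to the pluriclosed flow.

\section{Preliminaries on homogeneous generalized geometry}\label{sec_prelim}

A \emph{homogeneous pair} is a connected Riemannian manifold $(M^n,g)$ with a closed $3$-form $H$, both invariant under an effective and transitive action of a connected Lie group $\G$. Passing to the universal cover changes none of the quantities above. We therefore assume that $M$ is simply connected, so that the isotropy groups are connected.

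We regard $\f g=\operatorname{Lie}(\G)$ as an algebra of Killing fields. Norms are tensor norms and $\nabla$ is the Levi-Civita connection. The letters $C,c$ denote positive constants depending only on $n$, and $A*B$ is a universal linear combination of contractions of $A\otimes B$.

\subsection{Fluxes}
A \emph{triple} in a Lie algebra consists of elements $X_1,X_2,X_3$ with $[X_1,X_2]=2X_3$ and cyclically. Triples in $\f g$ correspond to homomorphisms $\rho\colon\SU(2)\to\G$. The form $o^*H$ is left-invariant, and the unit $3$-sphere has volume $2\pi^2$. Hence
\begin{equation}\label{eqn_flux}
\kappa(\rho)=|H(X_1,X_2,X_3)(p)|.
\end{equation}
For a triple of Killing fields defined only near a base point $p$, we take \eqref{eqn_flux} as the definition of the flux.

\begin{lem}\label{lem_flux}
The flux $\kappa(\rho)$ is independent of $p$, and depends on $H$ only through $[H]$. The set $\Fl$ is finite.
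\end{lem}
\begin{proof}
The integral of $o^*H$ depends only on $[H]$ and on the homotopy class of $o$. This class is unchanged when $p$ or the triple moves along a path. The triples form a real algebraic subset of $\f g^3$, which has finitely many path components.
\end{proof}

In particular, $\Fl$ is constant along \eqref{eqn_GRF}. Under the scaling $(g,H)\mapsto(\lambda g,\lambda H)$, fluxes are multiplied by $\lambda$, while $\Phi$, $|\Rc|$ and $\Sc$ are divided by $\lambda$.

\subsection{Evolution inequalities}
The next lemma replaces integration by parts when $\G$ is not unimodular.

\begin{lem}\label{lem_div}
If $\Phi>0$, any $\G$-invariant vector field $Y$ satisfies $|\dv Y|\le C\,\Phi^{1/2}|Y|$.
\end{lem}
\begin{proof}
Both $\dv Y$ and $|Y|$ are constant. Let $r=\Phi^{-1/2}$. Choose a Lipschitz function $\chi\ge0$ supported in $\overline{B(p,2r)}$, with $\chi=1$ on $B(p,r)$ and $|\nabla\chi|\le1/r$. Integrating $\chi\dv Y$ gives
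\[
|\dv Y|\operatorname{vol}B(p,r)\le r^{-1}|Y|\operatorname{vol}B(p,2r).
\]
The claim follows from the Bishop--Gromov inequality.
\end{proof}

On invariant pairs, \eqref{eqn_GRF} is an ODE in a finite-dimensional space. If $\Phi$ is bounded on a finite time interval, the solution stays in a compact set of invariant pairs, and so it can be extended. If $\Phi$ vanishes at some time, the solution is flat and stationary. Put $E_k:=|\nabla^k\Rm|^2+|\nabla^{k+1}H|^2$.

\begin{lem}\label{lem_evol}
Along a homogeneous solution of \eqref{eqn_GRF},
\begin{align}
\tfrac{\dd}{\dd t}\Sc &= 2|\Rc|^2, \label{eqn_S}\\
\tfrac{\dd}{\dd t}\Phi^2 &\le -E_1+C\Phi^3, \label{eqn_Phi}\\
\tfrac{\dd}{\dd t}|\Rc|^2 &\le -|\nabla\Rc|^2+C\Phi|\Rc|^2, \label{eqn_Rc}\\
\big|\tfrac{\dd}{\dd t}\Phi^2\big| &\le C\big(E_1^{1/2}+\Phi^{3/2}\big)\big(|\nabla\Rc|+\Phi^{1/2}|\Rc|\big). \label{eqn_slow}
\end{align}
\end{lem}
\begin{proof}
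Equation \eqref{eqn_S} is the pointwise identity \cite[Proposition 1.1]{Str23} with a dilaton that is constant in space, as observed in \cite[\S6]{FLS24}.

An invariant tensor $A$ has constant norm, so $\langle\Delta A,A\rangle=-|\nabla A|^2$ for the rough Laplacian $\Delta$. The standard evolution equations \cite{Str08,GRFbook} have the form
\begin{equation}\label{eqn_std}
\begin{aligned}
(\partial_t-\Delta)\Rm&=\Rm*\Rm+\Rm*H*H+\nabla H*\nabla H+H*\nabla^2H,\\
(\partial_t-\Delta)H&=\Rm*H,\\
(\partial_t-\Delta)\nabla H&=\nabla\Rm*H+\Rm*\nabla H+H*H*\nabla H.
\end{aligned}
\end{equation}
Thus $\frac{\dd}{\dd t}\Phi^2\le-2E_1+C\Phi^{3/2}E_1^{1/2}+C\Phi^3$, which gives \eqref{eqn_Phi}.

Next put $h:=\partial_tg$ and $\sigma:=\dd^*H$, so that $\Rc=-\frac12(h+\sigma)$. The trace of $h$ is constant in space. The Bianchi identity and $\dd H=0$ give $\dv\Ric=0$ and
\[
\dv H^2=\tfrac16\,\dd|H|^2+\sigma*H=\sigma*H .
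\]
Hence $\dv h=\sigma*H$, and the variation formula for the Ricci tensor becomes
\[
\partial_t\Ric=-\tfrac12\Delta h+\Rm*h+\nabla(\sigma*H).
\]
We also have $\partial_tH^2=H*\nabla\sigma+h*H*H$. Since $\dd^*\sigma=0$, the Weitzenb\"ock formula gives
\[
\partial_t\sigma=-\dd^*\dd\sigma+h*\nabla H+\nabla h*H=\Delta\sigma+\Rm*\sigma+h*\nabla H+\nabla h*H .
\]
Altogether,
\[
(\partial_t-\Delta)\Rc=(\Rm+\nabla H+H*H)*\Rc+H*\nabla\Rc,
\]
and \eqref{eqn_Rc} follows.

For \eqref{eqn_slow} we use instead the first variation formulas
\[
\partial_t\Rm=1*\nabla^2\Rc+\Rm*\Rc,\qquad \partial_tH=1*\nabla\Rc,\qquad \partial_t\nabla H=1*\nabla^2\Rc+H*\nabla\Rc .
\]
In $\frac{\dd}{\dd t}\Phi^2$, the terms without $\nabla^2\Rc$ are bounded by $C\Phi^{3/2}|\nabla\Rc|+C\Phi^2|\Rc|$. The remaining terms are
\[
(\Rm+\nabla H)*\nabla^2\Rc=\dv Y+(\nabla\Rm+\nabla^2H)*\nabla\Rc,
\]
where $Y$ is invariant and $|Y|\le C\Phi|\nabla\Rc|$. Now apply Lemma \ref{lem_div}.
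\end{proof}

We also need the usual smoothing estimates \cite{Str08}, which here reduce to an ODE argument.

\begin{lem}\label{lem_shi}
If a homogeneous solution has $\Phi\le A$ on $[0,\tau]$, then $E_k(\tau)\le C(n,k,A,\tau)$ for all $k$.
\end{lem}
\begin{proof}
Let $k\ge1$, and suppose that $E_0,\dots,E_{k-1}$ and $\int E_k\,\dd t$ are bounded on an interval $[s,\tau]$. For $k=1$ this holds with $s=0$, by \eqref{eqn_Phi}. Differentiating \eqref{eqn_std} gives
\[
\tfrac{\dd}{\dd t}E_k\le-E_{k+1}+C'(1+E_k) \quad\text{on } [s,\tau],
\]
where $C'$ depends only on $n$, $k$, $A$ and these bounds. The integral bound controls $E_k$ at some time in the first half of $[s,\tau]$. Hence $E_k$ and $\int E_{k+1}\,\dd t$ are bounded on the second half, and we conclude by induction.
\end{proof}

\section{Locally homogeneous Bismut--Ricci flat pairs}\label{sec_BRF}

In this section $(B,g,H)$ is the germ at a point $p$ of a Riemannian manifold with a closed $3$-form. A \emph{transitive algebra} is a Lie algebra $\f h$ of germs of Killing fields which preserve $H$ and whose values span $T_pB$. A germ with a transitive algebra need not extend to a complete homogeneous space. As in \cite{Spi93}, we deal with this by passing to the closure of the isotropy group.

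\begin{prop}\label{prop_BRF}
Let $(B,g,H)$ be Bismut--Ricci flat, with transitive algebra $\f h$. Then $B=B_0\times\R^m$ isometrically, $H$ is pulled back from $B_0$, and $\f h$ contains a compact semisimple subalgebra $\f s$ whose projection to $B_0$ is transitive. If $B_0$ is not a point, some triple in $\f s$ has non-zero flux, and $\Sc=\frac16|H|^2>0$.
\end{prop}
\begin{proof}
We have $\Ric=\frac14H^2\ge0$ and $\dd^*H=0$. Taking the trace gives $\Sc=\frac16|H|^2$.

\emph{Step 1: the flat factor.} The parallel vector fields split off a factor $\R^m$. A parallel field $Y$ has $|\iota_YH|^2=4\Ric(Y,Y)=0$. As $\dd H=0$, the form $H$ is pulled back from the other factor $B_0$. Killing fields preserve the splitting, so $\f h$ projects onto a transitive algebra on $B_0$. By Levi's theorem, semisimple subalgebras of the image lift to $\f h$, and lifting does not change fluxes. We may thus assume that $B=B_0$ has no non-zero parallel vector field.

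\emph{Step 2: a compact quotient.} Let $\mathsf L$ be the simply connected group with Lie algebra $\f h$. Let $\f k\subset\f h$ be the isotropy algebra, $\K\subset\mathsf L$ the corresponding connected subgroup, and $\overline\K$ its closure, with Lie algebra $\bar{\f k}$. Recall that $[\bar{\f k},\bar{\f k}]=[\f k,\f k]\subset\f k$.

The group $\Ad(\K)$ preserves $\f k$, the metric $g$ on $\f h/\f k$, and the inner product $|X(p)|^2+|\nabla X(p)|^2$ on $\f h$. By continuity, so does $\Ad(\overline\K)$. Therefore the elements of $\bar{\f k}/\f k$ define $\f h$-invariant Killing fields on $B$. They have constant length, so their orbits are geodesics. It follows that the natural local map
\[
B\longrightarrow N:=\mathsf L/\overline\K
\]
is a Riemannian submersion with totally geodesic fibres, for an invariant metric on $N$. The manifold $N$ is complete and simply connected.

By O'Neill's formula \cite[9.36]{Bes87}, a horizontal vector $Y$ satisfies
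\[
\Ric_N(Y,Y)=\Ric(Y,Y)+2|A_Y|^2\ge0,
\]
where $A$ is the O'Neill tensor. By Cheeger--Gromoll \cite{CG71}, the homogeneous space $N$ is the product of a compact manifold and a Euclidean space. Let $Y$ be the horizontal lift of a parallel field on $N$. The formula gives $A_Y=0$. Since the fibres are totally geodesic, $Y$ is parallel, and so $Y=0$. Thus $N$ is compact.

\emph{Step 3: a semisimple transitive subalgebra.} Let $\f z\subset\bar{\f k}$ be the ideal of $\f h$ acting trivially on $N$. The ideal $[\f z,\f z]$ lies in $\f k$, so it vanishes by transitivity. For $Z\in\f z$, the map $\ad Z$ is then skew-symmetric with square zero. Hence $\f z$ is central.

The algebra $\f h/\f z$ embeds in the isometry algebra of the compact manifold $N$. It is therefore the sum of a compact semisimple algebra and an abelian one. A Levi subalgebra $\f s$ of $\f h$ is thus compact. If $\f r$ is the radical, then $\f s$ acts trivially on $\f z$ and on $\f r/\f z$, hence on $\f r$. So $\f s$ is an ideal.

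Let $\mathsf S\subset\mathsf L$ be the corresponding compact normal subgroup. Then $N/\mathsf S$ is a compact, simply connected homogeneous space of an abelian group, which is a point. This gives $\f h=\f s+\bar{\f k}$, and therefore $[\f h,\f h]\subset\f s+\f k$.

A linear form on $\f h$ vanishing on $\f s+\f k$ consequently defines a closed invariant $1$-form $\theta$ on $B$. Both $|\theta|$ and $\dd^*\theta$ are constant, so Bochner's formula reads $|\nabla\theta|^2+\Ric(\theta,\theta)=0$. Then $\theta$ is parallel, hence zero. We conclude that $\f h=\f s+\f k$, that is, $\f s$ is transitive.

\emph{Step 4: the flux.} Suppose that all triples in $\f s$ have zero flux. Put $\f k':=\f s\cap\f k$, and identify $\f s$-invariant forms on $B$ with $\f k'$-basic elements of $\Lambda^*\f s^*$.

The Cartan $3$-forms of the simple ideals of $\f s$ give a basis of $H^3(\f s)$. Each simple ideal contains a non-zero triple. On this triple the Cartan form of that ideal is non-zero, while the other Cartan forms and all exact forms vanish. Hence $H=\dd\beta$ for some $\beta\in\Lambda^2\f s^*$.

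After averaging over the closure of the group generated by $\exp(\ad\f k')$, we may assume that $\beta$ is $\f k'$-invariant. For $X\in\f k'$ we then have $\dd\iota_X\beta=-\iota_XH=0$. Since $\f s=[\f s,\f s]$, this forces $\iota_X\beta=0$. So $\beta$ is an $\f s$-invariant $2$-form on $B$, and
\[
|H|^2=\langle\dd\beta,H\rangle=3\langle\beta,\dd^*H\rangle+\dv Y=\dv Y
\]
for an $\f s$-invariant vector field $Y$. If $y\in\f s$ represents $Y(p)$, then $y$ normalizes $\f k'$, and $\dv Y$ is up to sign the trace of $\ad y$ on $\f s/\f k'$. This trace vanishes because $\f s$ is compact. Thus $H=0$ and $\Ric=0$.

Finally, let $\{X_i\}$ be a basis of $\f s$ which is orthonormal for minus the Killing form. The function $\sum|X_i|^2$ is $\f s$-invariant, hence constant. Bochner's formula for Killing fields gives
\[
0=\tfrac12\Delta\sum|X_i|^2=\sum|\nabla X_i|^2 .
\]
All the $X_i$ are parallel, so they vanish and $B$ is a point.
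\end{proof}

\section{Limits of transitive actions}\label{sec_limits}

Let $(M_j^n,g_j,H_j)$ be homogeneous pairs, with groups $\G_j$ and base points $p_j$. We call the sequence \emph{bounded} if, for each $k\ge0$, the norms $|\nabla^k\Rm_j|$ and $|\nabla^kH_j|$ are bounded independently of $j$. Nothing is assumed about the injectivity radius.

Given a bounded sequence, identify $T_{p_j}M_j$ isometrically with $\R^n$, and pull back $g_j$, $H_j$ and $\f g_j$ by $e_j:=\exp_{p_j}$. On a ball $B\subset\R^n$ of fixed radius, a subsequence of $(g_j,H_j)$ converges smoothly to a pair $(g,H)$.

A Killing field is determined by its $1$-jet at $0$, through the linear equation $\nabla^2X=\Rm*X$. We may thus assume that $d=\dim\f g_j$ is constant, and choose bases $X_1^j,\dots,X_d^j$ of $\f g_j$ with orthonormal $1$-jets at $0$. Along a subsequence, these converge smoothly to a basis of a Lie algebra $\f g_\infty$ of Killing fields of $g$ which preserve $H$. The structure constants converge as well.

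\begin{remark}
The algebra $\f g_\infty$ need not be transitive. On flat $\R^3$, let $\f g_j$ be spanned by $\partial_x$, $\partial_y$ and $\partial_z+j(x\partial_y-y\partial_x)$. Then $\f g_\infty$ is tangent to the horizontal planes.
\end{remark}

\begin{prop}\label{prop_comm}
The germ of $(g,H)$ at $0$ has a transitive algebra $\f h$ with $[\f h,\f h]\subset\f g_\infty$.
\end{prop}
\begin{proof}
Write $B(s)$ for the ball of radius $s$ about $0$, which is the same set for all the metrics $g_j$. Fix $r>0$ so small that $B(10r)\subset B$, and that $(B,g_j)$ has injectivity radius greater than $5r$ at the points of $B(2r)$, for all $j$.

\emph{Step 1: the algebra $\f h$.} Let $\gamma\in\G_j$ and $|x|\le r$ satisfy $e_j(x)=\gamma p_j$. There is a unique $g_j$-isometric embedding $\varphi\colon B(4r)\to B$ with
\[
\varphi(0)=x,\qquad e_j\circ\varphi=\gamma\circ e_j .
\]
It preserves $H_j$, and we call it a \emph{lift} of $\gamma$. It is determined by its frame
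\[
u(\varphi):=(\varphi(0),\dd\varphi_0)\in F:=B\times\mathsf{GL}_n(\R).
\]

The frames of all lifts lie in a fixed compact subset of $F$. After passing to a subsequence, the closures of these sets of frames converge in the Hausdorff sense. Let $\mathcal P$ be the set of limits of sequences $(\varphi_j)$, where $\varphi_j$ is a lift of an element of $\G_j$. It is a compact set of local isometries of $g$ preserving $H$. Products and inverses of elements moving $0$ only a little agree near $0$ with elements of $\mathcal P$. Since the $\G_j$ are transitive, the points $\varphi(0)$, $\varphi\in\mathcal P$, cover $B(r)$.

We now use the local Myers--Steenrod theorem \cite{Sal88,Ped20}, which says that a locally compact local group of isometries is a local Lie group; compare \cite[\S3]{Fuk88}. It provides a Lie algebra $\f h$ of Killing fields near $0$ such that the time-one maps of the small elements of $\f h$ form a neighbourhood of the identity in $\mathcal P$. These fields preserve $H$. By compactness, a small ball about $0$ is covered by finitely many isometric images of the local $\f h$-orbit of $0$. This orbit is therefore open, and $\f h$ is transitive.

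\emph{Step 2: foliation charts.} Lift the fields of $\f g_j$ to $F$, for $j\le\infty$. A non-zero Killing field has nowhere vanishing $1$-jet, so the lifts span an involutive distribution $\mathcal D_j$ of rank $d$. Moreover $\mathcal D_j\to\mathcal D_\infty$ smoothly.

Fix a transversal to $\mathcal D_\infty$ through $u_0:=(0,\operatorname{Id})$, and apply to it successively the flows of the lifts of $X_1^j,\dots,X_d^j$. For large $j$ this gives, on a fixed neighbourhood $O$ of $u_0$, submersions $\pi_j$ to the transversal with $\ker\dd\pi_j=\mathcal D_j$. They converge smoothly to a submersion $\pi_\infty$ with $\ker\dd\pi_\infty=\mathcal D_\infty$.

By the Arzel\`a--Ascoli theorem there is $\eta\in(0,r/10)$ with the following property for large $j$: a $g_j$-isometric embedding of $B(r/10)$ moving each point by at most $2\eta$ has its frame in $O$.

\emph{Step 3: commutators.} Let $a,b\in\mathcal P$ be close to the identity, and write them as limits of lifts $a_j,b_j$. We may assume that $|a_j(0)|<r/10$, and that $b_j^{\pm1}$ moves each point of $B(r)$ by at most $\eta$.

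We first join the identity to $a_j$ by a piecewise smooth path of lifts $a_j^s$, $s\in[0,1]$, with $|a_j^s(0)|<r/10$. Let $a_j$ be a lift of $\gamma$. Cover the geodesic $\tau\mapsto e_j(\tau a_j(0))$ by a path in $\G_j$ starting at the identity. Its endpoint differs from $\gamma$ by an element of the isotropy group of $p_j$. That group is connected, so we can continue the path to $\gamma$ without moving the image of $p_j$. Taking lifts gives $a_j^s$.

The rotational part of $a_j^s$ is not controlled. However, conjugation by an isometry preserves displacement. Hence, for every $s$, the commutator
\[
c_j^s:=a_j^s\,b_j\,(a_j^s)^{-1}\,b_j^{-1}
\]
moves each point of $B(r/10)$ by at most $2\eta$. The path $s\mapsto u(c_j^s)$ thus stays in $O$. It starts at $u_0$, and it is tangent to $\mathcal D_j$ because $c_j^s$ lifts a path in $\G_j$. Therefore $\pi_j(u(c_j^1))=\pi_j(u_0)$, and in the limit
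\[
\pi_\infty\big(u(aba^{-1}b^{-1})\big)=\pi_\infty(u_0).
\]

Now take $a=\exp(sX)$ and $b=\exp(tY)$ with $X,Y\in\f h$, and apply $\partial_s\partial_t$ at $s=t=0$. We find that the lift of $[X,Y]$ at $u_0$ lies in $\mathcal D_\infty$. So $[X,Y]$ has the same $1$-jet at $0$ as an element of $\f g_\infty$, and hence equals it.
\end{proof}

The stability of semisimple subalgebras is classical \cite{PaR67}. We include the short proof of the version we need.

\begin{lem}\label{lem_stable}
Let $\mu_j\to\mu_\infty$ be Lie brackets on $\R^d$, let $\f s$ be semisimple, and let $\rho\colon\f s\to(\R^d,\mu_\infty)$ be a homomorphism. For large $j$ there are homomorphisms $\rho_j\colon\f s\to(\R^d,\mu_j)$ with $\rho_j\to\rho$.
\end{lem}
\begin{proof}
For a linear map $\varphi\colon\f s\to\R^d$, put $\Omega_j(\varphi):=\mu_j(\varphi\,\cdot,\varphi\,\cdot)-\varphi[\cdot,\cdot]$. Let $\delta$ be the Chevalley--Eilenberg differential of the $\f s$-module $\R^d$ defined by $\rho$ and $\mu_\infty$. The derivative of $\Omega_\infty$ at $\rho$ is $\delta$. By Whitehead's lemma, its image is the whole space of $2$-cocycles.

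Let $P$ be a linear projection onto that space. The implicit function theorem gives $\rho_j\to\rho$ with $P\,\Omega_j(\rho_j)=0$. Define $\delta_j$ by the same formula as $\delta$, with $X\in\f s$ acting by $\mu_j(\rho_jX,\cdot)$. The Jacobi identities give $\delta_j\Omega_j(\rho_j)=0$. Since $\delta$ is injective on $\ker P$, so is $\delta_j$ for large $j$. Hence $\Omega_j(\rho_j)=0$.
\end{proof}

\begin{cor}\label{cor_limit}
Consider a bounded sequence of homogeneous pairs with $|\Rc_j|\to0$ and $\inf\Phi_j>0$. Along a subsequence the following hold.
\begin{enumerate}
\item The pairs converge to a Bismut--Ricci flat pair which near $0$ is a product $B_0\times\R^m$, and $\lim\Sc_j>0$.
\item A compact semisimple Lie algebra, which embeds in $\f g_j$ for large $j$, acts transitively on $B_0$.
\item There are fluxes $\kappa_j\in\Fl_j$ converging to a number in $(0,\infty)$.
\end{enumerate}
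\end{cor}
\begin{proof}
Let $\f h$ be given by Proposition \ref{prop_comm}, and apply Proposition \ref{prop_BRF}. The limit has $\Phi>0$, so $B_0$ is not a point. This proves (1). We also obtain a compact semisimple $\f s\subset\f h$, transitive on $B_0$, and a triple $X_1,X_2,X_3$ in $\f s$ with non-zero flux.

Now $\f s=[\f s,\f s]\subset[\f h,\f h]\subset\f g_\infty$. By Lemma \ref{lem_stable}, this inclusion is a limit of homomorphisms $\rho_j\colon\f s\to\f g_j$. They are injective for large $j$, which proves (2). Finally,
\[
H_j(\rho_jX_1,\rho_jX_2,\rho_jX_3)(p_j)\longrightarrow H(X_1,X_2,X_3)(0)\ne0,
\]
and (3) follows from \eqref{eqn_flux}.
\end{proof}

\section{The gap theorem}\label{sec_gap}

\begin{proof}[Proof of Theorem \ref{thm_C}]
The statement is scale-invariant, and (a) holds when $\Phi=0$. Suppose that the theorem fails in dimension $n$. Then there are homogeneous pairs with $\Phi_j=1$ and $|\Rc_j|<1/j$ such that, for each $j$,
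\begin{equation}\label{eqn_contra}
\Sc_j<1/j\qquad\text{or}\qquad\Fl_j\cap[1/j,j]=\emptyset .
\end{equation}

We run the homogeneous flow from each pair. By \eqref{eqn_Phi}, it exists on an interval $[0,\tau]$ with $\tau=\tau(n)>0$, and there
\[
\Phi_j\le2,\qquad\int_0^\tau E_1\,\dd t\le C.
\]
By \eqref{eqn_Rc},
\[
\sup_{[0,\tau]}|\Rc_j|^2+\int_0^\tau|\nabla\Rc_j|^2\,\dd t\le C/j^2 .
\]
Integrating \eqref{eqn_slow} and \eqref{eqn_S}, and using the Cauchy--Schwarz inequality, we obtain
\[
|\Phi_j(\tau)^2-1|\le C/j,\qquad|\Sc_j(\tau)-\Sc_j(0)|\le C/j^2 .
\]

By Lemma \ref{lem_shi}, the pairs at time $\tau$ form a bounded sequence, so Corollary \ref{cor_limit} applies to them. The flow has not changed $\Fl_j$. Hence, along a subsequence, $\Sc_j(0)$ has a positive limit and some $\kappa_j\in\Fl_j$ converge in $(0,\infty)$. This contradicts \eqref{eqn_contra}.
\end{proof}

\section{Curvature estimates and long-time behaviour}\label{sec_flow}

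Flat solutions satisfy Theorem \ref{thm_A} and belong to case (ii) of Theorem \ref{thm_B}. We therefore assume that $\Phi>0$ at all times. Let $C_0$ be the constant of Theorem \ref{thm_C}. Using \eqref{eqn_Phi}, fix $C_1,C_2$ depending only on $n$ such that
\begin{equation}\label{eqn_doubling}
|\Sc|\le C_1\Phi,\qquad|\Rc|\le C_1\Phi,\qquad\tfrac{\dd}{\dd t}\big(\Phi^{-1}\big)\ge-C_2 .
\end{equation}
Call a time \emph{good} if $\Phi\le C_0|\Rc|$ at that time. By Theorem \ref{thm_C}, a time is good whenever $\Sc\le0$ or $\Phi>C_0/\ell$. At good times, \eqref{eqn_S} gives
\begin{equation}\label{eqn_good}
\tfrac{\dd}{\dd t}\Sc\ge2C_0^{-2}\Phi^2\ge a\,\Sc^2,\qquad a:=2(C_0C_1)^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Fix $t\in(0,T)$. We first show that
\begin{equation}\label{eqn_Sbounds}
-\frac1{at}\le\Sc(t)\le\max\left\{\frac{C_0C_1}{\ell},\frac1{a(T-t)}\right\}.
\end{equation}
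Recall that $\Sc$ is non-decreasing. If $\Sc(t)<0$, all earlier times are good, and integrating $\frac{\dd}{\dd t}(-1/\Sc)\ge a$ over $[0,t]$ gives the lower bound. If $\Sc(t)>C_0C_1/\ell$, then $\Phi>C_0/\ell$ at all later times, so these times are good. Integrating the same inequality over $[t,T)$ gives the upper bound.

Now put $Q:=\Phi(t)$ and $\delta:=1/(C_2Q)$. If $\delta>t/2$ or $Q\le2C_0/\ell$, the required estimate holds. Otherwise, \eqref{eqn_doubling} shows that $\Phi\ge Q/2>C_0/\ell$ on $[t-\delta,t]$. These times are good, and \eqref{eqn_good} gives
\begin{equation}\label{eqn_increment}
\Sc(t)-\Sc(t-\delta)\ge\frac{\delta\,Q^2}{2C_0^2}=\frac{Q}{2C_0^2C_2}.
\end{equation}
By \eqref{eqn_Sbounds}, the left-hand side is at most
\[
\frac{C_0C_1}{\ell}+\frac1{a(T-t)}+\frac2{at}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The three cases exclude each other.

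Suppose first that $T<\infty$. Then $\Phi$ is unbounded near $T$, so \eqref{eqn_doubling} gives $\Phi\ge1/(C_2(T-t))$. Hence the times close to $T$ are good, and at such times
\[
|\Rc|\ge\frac{c}{T-t},\qquad\frac{\dd}{\dd t}\Sc\ge\frac{2c^2}{(T-t)^2}.
\]
Integrating, we get $\Sc\ge c^2/(T-t)$ near $T$. The upper bounds follow from Theorem \ref{thm_A} and \eqref{eqn_doubling}. This is case (i).

Suppose next that $T=\infty$ and $\Sc\le0$ at all times. Then every time is good. With $Q$ and $\delta$ as in the previous proof, either $\delta>t/2$, or \eqref{eqn_increment} holds with left-hand side at most $2/(at)$. Either way $Q\le C/t$. This is case (ii).

Suppose finally that $T=\infty$ and $\Sc>0$ at some time. By Theorem \ref{thm_A}, $\Phi$ is bounded. So $\Sc$ converges monotonically to some $\Sc_\infty\in(0,\infty)$, and $\int_0^\infty|\Rc|^2\,\dd t<\infty$. By \eqref{eqn_Rc},
\[
|\Rc|^2(t)\le e^{C\sup\Phi}\int_{t-1}^t|\Rc|^2\,\dd s\longrightarrow0 .
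\]
On the other hand, $\Phi\ge\Sc/C_1$ stays away from zero. For large $t$, alternative (a) of Theorem \ref{thm_C} therefore fails, and (b) holds. Thus $\Phi$ is comparable to $\Sc_\infty$, and $\kappa\,\Sc_\infty\in[C^{-1},C]$ for some $\kappa\in\Fl$.

By Lemma \ref{lem_shi}, the pairs at any times $t_j\to\infty$ form a bounded sequence. Corollary \ref{cor_limit}, with $\f g_j=\f g$, gives the remaining assertions of case (iii).
\end{proof}

The same arguments describe where ancient solutions come from.

\begin{cor}\label{cor_ancient}
A non-flat homogeneous generalized Ricci flow defined on $(-\infty,0]$ has $\Sc>0$ and bounded $\Phi$. Either $\Phi\le C/|t|$ for all sufficiently negative $t$, or the solution subconverges along every sequence $t_j\to-\infty$ to a non-flat Bismut--Ricci flat pair as in Theorem \ref{thm_B}(iii).
\end{cor}
\begin{proof}
Let the initial time tend to $-\infty$ in Theorem \ref{thm_A} and in \eqref{eqn_Sbounds}. This shows that $\Phi$ is bounded and that $\Sc\ge0$. A time with $\Sc=0$ would be good, and then \eqref{eqn_good} would make $\Sc$ negative just before it. Hence $\Sc>0$. Let $\Sc_{-\infty}\ge0$ be the limit of $\Sc$ at $-\infty$.

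If $\Sc_{-\infty}>0$, we argue as in case (iii).

Suppose that $\Sc_{-\infty}=0$. Alternative (b) of Theorem \ref{thm_C} implies $\Sc\ge1/(C_0^2\kappa)$ for some $\kappa$ in the finite set $\Fl$. So all times up to some $t_1$ are good, and \eqref{eqn_good} gives $\Sc(t)\le1/(a(t_1-t))$ for $t<t_1$. For such $t$ the inequality \eqref{eqn_increment} holds, and it yields $\Phi(t)\le C\Sc(t)$.
\end{proof}

\section{Examples and the pluriclosed flow}\label{sec_ex}

\begin{example}\label{ex_sharp}
Let $M=\G=\SU(2)$, and let $g_1$ be the round metric of radius one. For $g=r\,g_1$ and $H=k\operatorname{vol}_{g_1}$ with $k\ge0$, the flow reduces to
\[
\frac{\dd r}{\dd t}=-4+\frac{k^2}{r^2}.
\]
If $k=0$ we obtain the shrinking sphere, for which $\Phi$ is a multiple of $1/(T-t)$. If $k>0$ then $\Fl=\{k\}$, and the solution is immortal. It converges to the fixed point $r=k/2$, where $\Phi$ is a multiple of $1/k=1/\ell$. Finally, hyperbolic space with $H=0$ has $T=\ell=\infty$, and $\Phi$ is asymptotic to a multiple of $1/t$. So each term in Theorem \ref{thm_A} is needed, and each case of Theorem \ref{thm_B} occurs.
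\end{example}

Let now $(M,J)$ be a complex manifold on which $\G$ acts transitively and holomorphically. Let $\omega_t$ be a $\G$-invariant solution of the pluriclosed flow, and put $H_t=\dd^c\omega_t$. By \cite[\S6]{ST13}, after rescaling time by a constant, $(g_t,H_t)$ solves \eqref{eqn_GRF} up to the Lie derivative along a multiple of the Lee vector field. This field is $\G$-invariant, so it generates $\G$-equivariant diffeomorphisms isotopic to the identity. Pulling back by them changes none of $\Phi$, $|\Rc|$, $\Sc$ and $\Fl$. We obtain the following.

\begin{cor}
Theorems \ref{thm_A} and \ref{thm_B} and Corollary \ref{cor_ancient} hold for the pairs $(g_t,\dd^c\omega_t)$ of any homogeneous pluriclosed flow.
\end{cor}

We end with the main point that Theorem \ref{thm_B} leaves open.

\begin{quest}
In case (iii), is the limit independent of the sequence $t_j$, and does $\Sc_\infty-\Sc(t)=O(1/t)$ hold?
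\end{quest}

\end{document}
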